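\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\pd}{\check{\mathbb{P}}^{2}_{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pref}{\mathscr{F}}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Flat dual webs of pre-foliations of co-degree one]{An elementary approach to flat dual webs of pre-foliations of co-degree one on $\mathbb{P}^{2}_{\mathbb{C}}$}
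\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{F}$ be a foliation of degree $2$ on $\mathbb{P}^{2}_{\mathbb{C}}$ with non-degenerate singularities and let $\ell$ be a line. S.~Bedrouni proved that if the dual $3$-web of $\ell\boxtimes\mathcal{F}$ is flat, then $\mathcal{F}$ is the Fermat foliation and $\ell$ is invariant or joins two non-radial singularities. We give a short proof of this theorem and of its converse. Flatness says that an explicit rational function of two variables depends on only one of them. Computing a residue of this function in two ways locates $\ell$, and the discriminant of the dual web of $\mathcal{F}$ then splits into four lines. No classification of homogeneous or convex foliations is used. The same expression for the fundamental form gives a self-contained proof of Bedrouni's theorem that reduced convex pre-foliations of co-degree $1$ have a flat dual web.
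\end{abstract}

\maketitle

\section*{Introduction}

\noindent This note concerns the two theorems stated in the introduction of \textsc{Bedrouni}'s article \cite{Bed23}. Our terminology for webs and foliations is that of \cite{MP13,BM18,Bed23}; what is needed in the proofs is collected in \S\ref{sec:reminders}.

\smallskip
\noindent A {\sl pre-foliation of co-degree $1$ and degree $d$}, or {\sl of type $(1,d)$}, is a pair $\pref=\ell\boxtimes\F$, where $\ell\subset\pp$ is a line and $\F$ is a holomorphic foliation of degree $d-1$ on $\pp$. A generic line $L$ carries $d$ distinguished points: $L\cap\ell$ and the $d-1$ points where $\F$ is tangent to $L$. The lines dual to these points are the directions at $L\in\pd$ of a $d$-web $\Leg\pref=\Leg\ell\boxtimes\Leg\F$, the {\sl \textsc{Legendre} transform} or {\sl dual web} of $\pref$. A web is {\sl flat} when its curvature is zero.

\smallskip
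\noindent A foliation of degree $n\geq1$ is {\sl reduced convex} if it has $3n$ distinct invariant lines. The pre-foliation $\ell\boxtimes\F$ is {\sl reduced convex} if $\F$ is so and $\ell$ is one of these lines. \textsc{Mar\'{\i}n} and \textsc{Pereira} showed that reduced convex foliations have a flat dual web \cite[Theorem~4.2]{MP13}, and \textsc{Bedrouni} extended this as follows.

\begin{thmalph}[{\cite[Theorem~E]{Bed23}}]\label{thm:convex}
If $\pref=\ell\boxtimes\F$ is a reduced convex pre-foliation of type $(1,d)$ with $d\geq3$, then $\Leg\pref$ is flat.
\end{thmalph}

\noindent The original proof combines several holomorphy criteria for the curvature, notably \cite[Theorem~1 and Proposition~2.6]{MP13}, with results of \cite{BFM14,BM18} on singularities and discriminants. More general invariant curves are treated in \cite{Bed24a,Bed24b}, and a general local theory along invariant curves is developed in \cite{Bed26}. In \S\ref{sec:convex} we keep the plan of \cite{MP13}: pass to a ramified covering, estimate the fundamental forms of the $3$-subwebs, and sum. The estimate takes a few lines, and none of these criteria is needed.

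\smallskip
\noindent The {\sl \textsc{Fermat} foliation} $\F_0^2$ is defined by the homogeneous vector field $x^2\partial_x+y^2\partial_y+z^2\partial_z$, or in the chart $z=1$ by $x\dd y-y\dd x+y^2\dd x-x^2\dd y$. It leaves invariant the six lines $xyz(x-y)(y-z)(z-x)=0$, so it is reduced convex. Of its seven singularities, four are radial; the other three are $[1:1:0]$, $[1:0:1]$ and $[0:1:1]$. Our main purpose is a short proof of the next statement, whose ``only if'' part is \cite[Theorem~H]{Bed23}.

\begin{thmalph}\label{thm:Fermat}
Let $\F$ be a foliation of degree $2$ on $\pp$ all of whose singularities are non-degenerate, and let $\ell$ be a line. The $3$-web $\Leg(\ell\boxtimes\F)$ is flat if and only if $\F$ is linearly conjugate to $\F_0^2$ and $\ell$ either is $\F$-invariant or passes through two non-radial singularities of $\F$.
\end{thmalph}

\noindent The proof in \cite{Bed23}, the only one we know of, first establishes holomorphy criteria for homogeneous pre-foliations and classifies those of type $(1,3)$ with a flat dual web. It then degenerates $\ell\boxtimes\F$ to these models, and concludes with the \textsc{Baum}-\textsc{Bott} and \textsc{Camacho}-\textsc{Sad} formulas and the classification of convex foliations of degree $2$. We use none of these steps. The homogeneous classification, which is continued in \cite{PF26}, has its own interest and is not reproved here.

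\smallskip
\noindent Our argument sends $\ell$ to infinity. The curvature is then $\dd u\wedge\dd p$ for an explicit rational function $u(p,q)$, so flatness means $u=u(p)$. Comparing the residues of $u$ for finite $q$ and for $q\to\infty$ shows that a non-invariant $\ell$ contains two singularities (Lemma~\ref{lem:residue}). It follows that the discriminant of $\Leg\F$, a quartic, is a union of lines (Proposition~\ref{pro:lines}). These lines are dual to four radial singularities, and three such singularities determine $\F$ (Proposition~\ref{pro:Fermat}).

\section{Reminders on foliations and on the fundamental form of a dual web}\label{sec:reminders}

\noindent A foliation $\F$ of degree $n\geq2$ is given by a vector field $Z=Z_1\partial_x+Z_2\partial_y+Z_3\partial_z$ with homogeneous coefficients of degree $n$, determined up to a scalar and up to adding a multiple of $R=x\partial_x+y\partial_y+z\partial_z$. The set $\Sing\F$ of points where $Z$ and $R$ are collinear is finite. In the chart $z=1$ the foliation is defined by
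\[
X=P\partial_x+Q\partial_y,\qquad P=Z_1-xZ_3,\quad Q=Z_2-yZ_3.
\]
A singularity is {\sl non-degenerate} if the linear part of $X$ there is invertible. A non-degenerate singularity is {\sl radial} if this linear part is a homothety. We use two standard facts.
\begin{itemize}
\item[($\mathfrak a$)] $\F$ has $n^2+n+1$ singularities counted with multiplicity, those of multiplicity $1$ being the non-degenerate ones \cite{Bru15}.
\item[($\mathfrak b$)] $I:=P\,X(Q)-Q\,X(P)$ is non-zero and is the affine equation of a divisor of degree $3n$, the {\sl inflection divisor}, which contains all invariant lines \cite{Per01}. Hence, if $\F$ is reduced convex, this divisor is the sum of the invariant lines, each counted once.
\end{itemize}

\noindent We denote by $\check s\subset\pd$ the line dual to $s\in\pp$, and by $(p,q)\in\pd$ the line $y=px-q$. The abscissas of the tangency points of $\F$ with this line, singular points included, are the roots of
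\[
T(x,p,q):=(Q-pP)(x,px-q)=(Z_2-pZ_1+qZ_3)(x,px-q,1).
\]
They are also the slopes $\dd q/\dd p$ of the $n$-web $\Leg\F$. Subscripts $x,y,p,q$ will denote partial derivatives. By the chain rule, at $M=(x,px-q)$,
\begin{equation}\label{eq:T}
T_p+xT_q=-P(M),\qquad\text{and}\qquad P(M)^2\,T_x=I(M)\quad\text{if } T=0.
\end{equation}

\noindent Let three foliations be given by $1$-forms normalized so that $\omega_1+\omega_2+\omega_3=0$. Their {\sl fundamental form} is the unique $1$-form $\eta$ with $\dd\omega_i=\eta\wedge\omega_i$ for $i=1,2,3$, and their {\sl curvature} is $\dd\eta$. The curvature $K$ of a $d$-web is the sum of the curvatures of its $3$-subwebs. It is a meromorphic $2$-form, holomorphic wherever the $d$ directions are distinct (\emph{see} \cite{MP13}).

\noindent For a slope $x_i(p,q)$, put $\theta_i=\dd q-x_i\dd p$ and $D_i=\partial_p+x_i\partial_q$. For every $1$-form $\xi$,
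\begin{equation}\label{eq:theta}
\dd\theta_i=(\partial_qx_i)\,\dd p\wedge\dd q,\qquad\xi\wedge\theta_i=\xi(D_i)\,\dd p\wedge\dd q.
\end{equation}
Given three slopes, the forms $(x_j-x_k)\theta_i$, for $(i,j,k)$ a cyclic permutation of $(1,2,3)$, add up to zero. By \eqref{eq:theta}, the corresponding fundamental form is characterized by
\begin{equation}\label{eq:eta}
\eta(D_i)=\partial_qx_i+D_i\log(x_j-x_k),\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}

\section{Discriminant of the dual web of a foliation of degree two}\label{sec:discriminant}

\noindent Throughout this section $\deg\F=2$. We write
\[
T=\alpha x^2+\beta x+\gamma,\qquad\delta=\beta^2-4\alpha\gamma,\qquad\alpha,\beta,\gamma\in\C[p,q].
\]
The polynomial $\delta$ is non-zero, because a generic line has two distinct tangency points. The following lemma is classical (\emph{cf.} \cite[Theorem~10]{EM11}).

\begin{lem}\label{lem:quartic}
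The discriminant $\Delta(\Leg\F)$, whose equation in the chart $(p,q)$ is $\delta=0$, is a divisor of degree $4$ on $\pd$. In particular $\deg\delta\leq4$.
\end{lem}

\begin{proof}
For $\lambda\in\C^3$, let $A(\lambda)$ be the symmetric matrix of the quadratic form $\sum\lambda_iZ_i$; it is linear in $\lambda$. For $\lambda=(-p,1,q)$, the polynomial $T$ is the value of this form at $xv+v'$, where $v=(1,p,0)$ and $v'=(0,-q,1)$. As $v\times v'=-\lambda$, the \textsc{Gram} determinant of $(v,v')$ is ${}^t\lambda\,\mathrm{adj}(A(\lambda))\,\lambda$. Thus $\delta=-4\,{}^t\lambda\,\mathrm{adj}(A(\lambda))\,\lambda$, which is homogeneous of degree $4$ in $\lambda$.
\end{proof}

\begin{lem}\label{lem:radial}
Assume that the singularities of $\F$ are non-degenerate, and let $t\in\pp$.

\noindent\textbf{1.} If $t$ is a radial singularity, then any line joining $t$ to another singularity is invariant.

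\noindent\textbf{2.} If $\check t\subset\Delta(\Leg\F)$, then $t$ is a radial singularity and $\check t$ has multiplicity $1$ in $\Delta(\Leg\F)$.
\end{lem}

\begin{proof}
By ($\mathfrak a$) there are seven singularities. A line contains at most three of them, since $\Sing\F$ is finite and is cut out by the cubic coefficients of $R\wedge Z$.

Take $t$ as origin, so that $\check t=\{q=0\}$, and consider the cubic
\[
\Pi:=xZ_2-yZ_1=\Pi_1z^2+\Pi_2z+\Pi_3,
\]
where $\Pi_k(x,y)$ is homogeneous of degree $k$. It vanishes on $\Sing\F$ and equals $xQ-yP$ for $z=1$. It is not zero, as $\F$ is not a pencil of lines. We have $\Pi_1=\Pi_2=0$ exactly when the $1$-jet of $X$ at $t$ is $\rho(x\partial_x+y\partial_y)$ for some $\rho$. By non-degeneracy this means that $t$ is radial.

\textbf{1.} Here $\Pi=\Pi_3$. Its zero set contains $\Sing\F$ and consists of lines through $t$. These are invariant, because $xQ-yP$ vanishes on them.

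\textbf{2.} We have $T(x,p,0)=\Pi_3(1,p)x^2+\Pi_2(1,p)x+\Pi_1(1,p)$, so the hypothesis reads $\Pi_2^2=4\Pi_1\Pi_3$. If $\Pi_1\neq0$, then $\Pi_2=2\Pi_1\Lambda$ for a linear form $\Lambda$, and $\Pi=\Pi_1(z+\Lambda)^2$. The seven singularities would then lie on two lines, which is impossible. Hence $\Pi_1=\Pi_2=0$ and $t$ is radial. Now $\alpha=\Pi_3(1,p)+O(q)$, $\beta=O(q)$ and $\gamma=(Q-pP)(0,-q)=-\rho q+O(q^2)$. Therefore $\delta=4\rho\,\Pi_3(1,p)\,q+O(q^2)$, with $\rho\,\Pi_3\neq0$.
\end{proof}

\noindent The next proposition is close to the classification of convex foliations of degree $2$ in \cite[Proposition~7.4]{FP15}, but it can be proved directly.

\begin{pro}\label{pro:Fermat}
If the singularities of $\F$ are non-degenerate and every component of $\Delta(\Leg\F)$ is a line, then $\F$ is linearly conjugate to $\F_0^2$.
\end{pro}

\begin{proof}
By Lemmas~\ref{lem:quartic} and~\ref{lem:radial}, $\F$ has four distinct radial singularities. No line contains four singularities, so three of them can be taken as the vertices of a coordinate system $[z_1:z_2:z_3]$. The coordinate lines are then invariant (Lemma~\ref{lem:radial}), that is, $Z_i=z_i\sum_ja_{ij}z_j$.

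At the $j$-th vertex the eigenvalues are $a_{ij}-a_{jj}$, $i\neq j$. They are equal and non-zero, so $a_{ij}=b_j$ for both $i\neq j$, and $\rho_j:=a_{jj}-b_j\neq0$. Consequently
\[
Z-\Big(\sum_jb_jz_j\Big)R=\sum_j\rho_jz_j^2\,\partial_{z_j},
\]
which defines $\F_0^2$ in the coordinates $\rho_jz_j$.
\end{proof}

\section{Reduced convex pre-foliations of co-degree one}\label{sec:convex}

\noindent About the singularities we only need the following weak form of \cite[Lemma~6.8]{BM18}.

\begin{lem}\label{lem:linear}
At a singularity of a reduced convex foliation, the linear part of $X$ is non-zero.
\end{lem}

\begin{proof}
Put the singularity at the origin, let $N$ be the number of invariant lines through it, and let $\ord$ denote the vanishing order there. By ($\mathfrak b$), $\ord I=N$. Each of these lines divides $\Pi=xQ-yP\neq0$, so $N\leq\ord\Pi$. From $X(\Pi)=xX(Q)-yX(P)$ we get
\[
xI=P\,X(\Pi)-\Pi\,X(P).
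\]
If $P$ and $Q$ both had order $\geq2$, this would give $\ord I\geq\ord\Pi+2>N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let a non-invariant line be tangent to $\F$ at a regular point $M$. No invariant line passes through $M$, since it would be the tangent line at $M$. So $M\notin\ell$, and $I(M)\neq0$ by ($\mathfrak b$). In view of \eqref{eq:T} we obtain:
\begin{itemize}
\item[($*$)] on a non-invariant line, a tangency point outside $\Sing\F$ is simple and is not on $\ell$.
\end{itemize}
Hence the only possible polar curves of $K=K(\Leg\pref)$ are the lines $\check s$, $s\in\Sing\F$. As $\pd$ carries no non-zero holomorphic $2$-form, it is enough to show that $K$ is holomorphic at a generic point of each $\check s$.

\smallskip
\textbf{1.} \emph{The slopes near $\check s$.} Choose a generic affine chart with origin $s$, and a generic point $(p_0,0)$ of $\check s=\{q=0\}$. The distinguished points of the line $y=p_0x$ are then at finite distance, and Lemma~\ref{lem:linear} gives
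\[
T_q(0,p_0,0)=-(Q_y-p_0P_y)(0,0)\neq0.
\]
Near $(0,p_0,0)$ the equation $T=0$ therefore reads $q=x^\nu g(x,p)$, with $\nu\geq1$ and $g(0,p_0)\neq0$. Put $q=w^\nu$. The roots of $T$ close to $0$ are the $\varphi(p,\zeta w)$, $\zeta^\nu=1$, where $\varphi$ is holomorphic, $\varphi(p,0)=0$ and $\partial_w\varphi(p_0,0)\neq0$. The other roots are simple by ($*$), hence holomorphic in $(p,q)$. The slope of $\Leg\ell$ is holomorphic in $(p,q)$ too, and it is $O(q)$ if $s\in\ell$ and non-zero at $(p_0,0)$ otherwise.

Thus the $d$ slopes of $\Leg\pref$ are holomorphic functions of $(p,w)$. Call a slope {\sl small} if it vanishes on $w=0$. Since $p_0$ is generic, the difference of two slopes is a power of $w$ times a unit. Moreover:
\begin{itemize}
\item the difference is a unit unless both slopes are small, by ($*$);
\item if $\nu=1$, there are at most two small slopes;
\item if $\nu\geq2$, the difference of two small slopes is $w$ times a unit.
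\end{itemize}

\smallskip
\textbf{2.} \emph{The $3$-subwebs.} We claim that the form $\eta$ attached by \eqref{eq:eta} to any three slopes $x_1,x_2,x_3$ satisfies
\begin{equation}\label{eq:claim}
\eta=\kappa\,\frac{\dd q}{q}+O(w/q)\qquad\text{for some constant }\kappa,
\end{equation}
the estimate being on the coefficients of $\dd p$ and $\dd q$. Note that if $f$ is holomorphic in $(p,w)$, then $\partial_qf=\frac{w}{\nu q}\partial_wf$, so that $f$, $\partial_pf$ and $\partial_qf$ are all $O(w/q)$.

Suppose first that one slope, say $x_3$, is not small. Write $x_1-x_2=w^k\cdot\text{unit}$ and put $\kappa=k/\nu$. By \eqref{eq:eta},
\[
\eta(D_1)=O(w/q),\qquad\eta(D_3)=\kappa x_3/q+O(w/q).
\]
Either $\kappa=0$ or $x_1$ is small, so $\kappa x_1=O(w)$. Hence $\eta-\kappa\,\dd q/q$ takes values $O(w/q)$ on $D_1$ and $D_3$. Since $x_1-x_3$ is a unit, \eqref{eq:claim} follows.

Suppose now that the three slopes are small. Then $\nu\geq2$, so bounded functions are $O(w^2/q)$. Each of the two terms on the right of \eqref{eq:eta} equals $x_i/(\nu q)+O(w^2/q)$. Writing $\eta-\frac2\nu\frac{\dd q}{q}=a\,\dd p+b\,\dd q$, we get $a+bx_i=O(w^2/q)$ for all $i$. Since $x_1-x_2$ is $w$ times a unit, $b=O(w/q)$ and then $a=O(w^2/q)$. This proves the claim.

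\smallskip
\textbf{3.} \emph{Summation.} The sum of the forms $\eta$ over all triples is symmetric in the slopes, so it is a single-valued holomorphic form in $(p,q)$ for $q\neq0$. By \eqref{eq:claim} it is a constant multiple of $\dd q/q$ plus a form whose coefficients are $o(1/|q|)$. The latter extends holomorphically across $q=0$ by \textsc{Riemann}'s theorem. Taking the differential, we find that $K$ is holomorphic at $(p_0,0)$.
\end{proof}

\begin{rem}
Leaving out the slope of $\Leg\ell$, the same proof gives the theorem of \textsc{Mar\'{\i}n} and \textsc{Pereira} recalled in the Introduction.
\end{rem}

\section{Pre-foliations of type $(1,3)$ with a flat dual web}\label{sec:type13}

\noindent Let $\pref=\ell\boxtimes\F$ with $\deg\F=2$. We choose coordinates in which $\ell=\{z=0\}$, so that $\Leg\ell$ is the foliation $\dd p=0$, and we keep the notation of \S\ref{sec:discriminant}. Put
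\[
c(p)=(Z_2-pZ_1)(1,p,0),\qquad h(p)=-Z_3(1,p,0).
\]
In the chart $[1:p:z]$, the vector field defining $\F$ restricts along $\ell$ to $c(p)\partial_p-h(p)\partial_z$. So $c$ and $h$ are not both zero, and $\ell$ is invariant if and only if $h=0$. Expanding $T$ gives
\begin{equation}\label{eq:abc}
\alpha=c-qh,\qquad\beta=h'q^2+\cdots,\qquad\gamma=-\tfrac12h''q^3+\cdots,
\end{equation}
where the dots stand for terms of lower degree in $q$. When $h\neq0$, a linear change of $(x,y)$ allows us to assume that $\deg h=2$, and we do so until the end of the proof of the ``only if'' part of Theorem~\ref{thm:Fermat}.

\begin{lem}\label{lem:u}
We have $K(\Leg\pref)=\dd u\wedge\dd p$, where
\begin{equation}\label{eq:u}
u=\frac{2\alpha_p-\beta_q}{2\alpha}-\frac{2\alpha\delta_p-\beta\delta_q}{4\alpha\delta}
=\frac{\alpha_p}{\alpha}-\frac{\delta_p}{2\delta}+\frac{r}{4\alpha},\qquad r:=\frac{\beta\delta_q}{\delta}-2\beta_q.
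\end{equation}
Thus $\Leg\pref$ is flat if and only if $u$ is a function of $p$ alone.
\end{lem}

\begin{proof}
Let $x_1,x_2$ be the roots of $T$. The forms $(x_1-x_2)\dd p$, $\theta_1$ and $-\theta_2$ define $\Leg\pref$ and add up to zero. The first shows that $\eta=\dd\log(x_1-x_2)+u\,\dd p$ for some function $u$. The other two give $\eta(D_i)=\partial_qx_i$ by \eqref{eq:theta}. Averaging over $i=1,2$, we get
\[
u=m_q-(\partial_p+m\partial_q)\log(x_1-x_2),\qquad m:=\frac{x_1+x_2}{2}=-\frac{\beta}{2\alpha}.
\]
To obtain \eqref{eq:u}, use $(x_1-x_2)^2=\delta/\alpha^2$ and $m_q+m\alpha_q/\alpha=-\beta_q/(2\alpha)$.
\end{proof}

\noindent The key step is the following lemma. Neither it nor the proposition after it assumes that the singularities are non-degenerate.

\begin{lem}\label{lem:residue}
If $\Leg\pref$ is flat and $h\neq0$, then $h$ divides $c$.
\end{lem}

\begin{proof}
Let $p_0$ be a root of $h$, of multiplicity $e\in\{1,2\}$. We compute the residue of $u=u(p)$ at $p_0$ in two ways.

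Let $\delta_k(p)q^k$ be the leading term of $\delta$ in $q$; by Lemma~\ref{lem:quartic}, $\deg\delta_k\leq4-k$. From \eqref{eq:abc} we have $r=(k-4)h'q+O(1)$ as $q\to\infty$. Passing to the limit in \eqref{eq:u},
\[
u=\frac{8-k}{4}\,\frac{h'}{h}-\frac{\delta_k'}{2\delta_k}.
\]
If $e=2$, the residue is at least $\frac{8-k}{2}-\frac{4-k}{2}=2$. If $e=1$, the coefficient of $q^4$ in $\delta$ is $h'^2-2hh''$ by \eqref{eq:abc}. This is the discriminant of $h$, a non-zero constant, so $k=4$ and the residue is $1$. In both cases
\begin{equation}\label{eq:res}
\Res_{p_0}u\geq e.
\end{equation}

Now suppose that $c$ vanishes at $p_0$ to some order $j<e$. Then $j\leq1$, and $\alpha=c-qh$ vanishes to order exactly $j$ along the line $V=\{p=p_0\}$. The function $r$ has no pole along $V$, since differentiating in $q$ does not lower the order of $\delta$ along $V$. If $j=1$, then $r$ even vanishes on $V$: this is clear if $\beta|_V=0$, and otherwise it follows from $\delta|_V=\beta^2|_V\neq0$. So $r/\alpha$ has no pole along $V$. Reading \eqref{eq:u} at a generic fixed value of $q$, we find
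\[
\Res_{p_0}u=j-\tfrac12\ord_V\delta<e,
\]
contrary to \eqref{eq:res}. Hence $(p-p_0)^e$ divides $c$.
\end{proof}

\begin{pro}\label{pro:lines}
If $\Leg\pref$ is flat, then every component of $\Delta(\Leg\F)$ is a line.
\end{pro}

\begin{proof}
The curve $\alpha=0$ is a union of lines. Indeed, either $h=0$ and $\alpha=c(p)$, or by Lemma~\ref{lem:residue} $\alpha=h\cdot(c/h-q)$ with $\deg(c/h)\leq1$.

Suppose that $C=\{f=0\}$, with $f$ irreducible, is a component of $\delta=0$ which is not a line. Then $\alpha$ does not vanish identically on $C$, and $u(p)$ has no pole along $C$. By \eqref{eq:u}, $(2\alpha\delta_p-\beta\delta_q)/\delta$ has no pole along $C$ either, that is, $2\alpha f_p-\beta f_q=0$ on $C$. Near a generic point, $C$ is thus a graph $q=q(p)$ with
\[
q'(p)=-\frac{\beta}{2\alpha}=m(p),
\]
and $m(p)$ is the double root of $T(\,\cdot\,,p,q(p))$.

Differentiate the identity $T(m(p),p,q(p))=0$. Since $T_x=0$ at a double root, we get $T_p+mT_q=0$. By \eqref{eq:T}, $P$ vanishes at the point $M(p)=(m(p),\,p\,m(p)-q(p))$, and so does $Q=T+pP$. Hence $M(p)$ stays in the finite set $\Sing\F$ and is constant. Then $q'=m$ is constant and $C$ is a line, a contradiction.
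\end{proof}

\begin{rem}
The equation $q'=m$ is an instance of a known constraint on the curves along which two directions of a flat $3$-web coincide; \emph{see} \cite[Theorem~1]{MP13}, and \cite[\S2]{Aga23}, where such a constraint is attributed to \textsc{Shelekhov}. That constraint assumes the third direction to be distinct, so it gives no information along $\alpha=0$. This case is the one settled by Lemma~\ref{lem:residue}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:Fermat}]
Assume that $\Leg\pref$ is flat. By Propositions~\ref{pro:lines} and~\ref{pro:Fermat}, $\F$ is linearly conjugate to $\F_0^2$. If $\ell$ is not invariant, then $h$ divides $c$ by Lemma~\ref{lem:residue}, so each root $p_0$ of $h$ gives a singularity $[1:p_0:0]\in\ell$. A double root would give $c'(p_0)=h'(p_0)=0$, hence a degenerate singularity. So $\ell$ contains two distinct singularities. Neither is radial, by the first part of Lemma~\ref{lem:radial}.

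\smallskip
Conversely, let $\F=\F_0^2$. If $\ell$ is invariant, Theorem~\ref{thm:convex} applies. The three lines joining two non-radial singularities are exchanged by the permutations of $x,y,z$, which preserve $\F_0^2$. In view of the part already proved, it therefore suffices to exhibit one flat example with seven distinct singularities and $\ell$ not invariant. Take $\ell=\{z=0\}$ and
\[
X=y(x^2-1)\partial_x+x(y^2-1)\partial_y,
\]
whose singularities are $[\pm1:\pm1:1]$ and the three coordinate points. Here $\alpha=\gamma=-pq$ and $\beta=p^2+q^2-1$, so $h=p\neq0$. One checks that $2\alpha\delta_p-\beta\delta_q=-4q\delta$. Formula \eqref{eq:u}, which does not require $\deg h=2$, gives $u=1/p$, and the dual web is flat.
\end{proof}

\section*{Index of notations}

\noindent
\begin{tabular}{p{2.2cm}p{10cm}l}
$Z$, $X$ & homogeneous and affine vector fields defining $\F$ & \S\ref{sec:reminders}\\
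$I$ & equation of the inflection divisor & \S\ref{sec:reminders}\\
$T$ & polynomial whose roots are the slopes of $\Leg\F$ & \S\ref{sec:reminders}\\
$\eta$, $K$ & fundamental form and curvature & \S\ref{sec:reminders}\\
$\alpha,\beta,\gamma,\delta$ & coefficients and discriminant of $T$ when $\deg\F=2$ & \S\ref{sec:discriminant}\\
$c$, $h$ & polynomials in $p$ such that $\alpha=c-qh$ & \S\ref{sec:type13}\\
$u$ & rational function such that $K=\dd u\wedge\dd p$ & \S\ref{sec:type13}
\end{tabular}

\end{document}
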